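\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\ms}[1]{{\mathscr #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Cap}{{\rm cap}}

\begin{document}

\title[The condensate of asymmetric zero range processes]
{The motion of the condensate in totally asymmetric zero range
processes: a proof by one explicit test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $N$ particles on a discrete circle with $L$ sites, and let a
site holding $k$ of them send one to its right neighbor at rate
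$g(k)$, where $g(1)=1$ and $g(k)=[k/(k-1)]^\alpha$ for $k\ge 2$.
Landim proved for $\alpha>3$ that, on the time scale $N^{1+\alpha}$,
the position of the condensate converges to a random walk on the
complete graph, and he computed the asymptotic capacities between the
wells. We give a short, self-contained proof of both theorems, valid
for all $\alpha>1$. It rests on a single estimate, obtained by
pairing the generator with a test function given in closed form.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In a zero range process with sticky particles, almost all the mass
gathers at one site, and from time to time it migrates to another.
The description of these rare migrations has become a test case for
the theory of metastability.

Beltr\'an and Landim \cite{bl3} treated reversible dynamics on a fixed
finite set by the potential theoretic method of \cite{bl2}. The first
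non-reversible result is due to Landim \cite{l}, who considered the
totally asymmetric process on a torus with $\alpha>3$. His proof
combines a sector condition, the reversible estimates of \cite{bl3},
matching upper and lower bounds in the min-max formula of \cite{gl}
for the capacity, a further variational problem for the mean jump
rates, and the general theorem of \cite{bl7}.

Other proofs followed. Seo \cite{s} covered all irreducible jump
kernels for $\alpha>2$, by constructing test functions and test flows
for generalized Dirichlet and Thomson principles. Oh and Rezakhanlou
\cite{or} replaced the sharp capacity estimates by the analysis of a
Poisson equation. Recently, Kim and Lee \cite{kl} reached all
$\alpha>1$, with wells of logarithmic width, for a two-species model
which contains the present one. They use the resolvent criterion of
Landim, Marcondes and Seo \cite{lms}, together with a sector
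condition, capacity bounds, and the $H^1$-approximation of equilibrium
potentials of \cite{ks}.

In this article we derive the two theorems of \cite{l}, for all
$\alpha>1$, from one estimate. For each site $x$ we write down a
function $h^x_N$ such that
\begin{equation}
\label{01}
N^{1+\alpha}\, \< h^x_N , \mc L F\>_{\mu_N}
\;=\; \frac 1L\, (\mf L \bar F)(x) \;+\; o(1)
\end{equation}
for \emph{every} bounded $F$ whose Dirichlet form is
$O(N^{-1-\alpha})$. Here $\mc L$ and $\mu_N$ are the generator and the
stationary state of the process, $\mf L$ is the generator of the
limiting walk, and $\bar F(y)$ is the value of $F$ when all particles
are at $y$. Taking for $F$ an equilibrium potential gives the
capacities, and taking a resolvent gives the motion of the condensate.

The simplification comes from the test function \eqref{phi}. It is
defined by one formula on the whole simplex, so there are no tubes,
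cutoffs or auxiliary scales, and nothing has to be extended or glued.
Its gradient cancels the stationary weights of the two most occupied
sites. As a result, the left hand side of \eqref{01} is a telescopic
sum, up to an error which vanishes by dominated convergence. We need
no sector condition, variational principle, flow, a priori bound on
capacities or general theorem on metastability. Apart from elementary
properties of finite Markov chains, the only results quoted are
Aldous' tightness criterion and uniqueness for the martingale problem
on a finite set.

\smallskip\noindent{\bf Borrowed ideas.} The one-dimensional profile
in \eqref{phi} and the two elementary estimates of Section \ref{sec3}
go back to \cite{bl3}; we include proofs. The decomposition into
cycles \eqref{cyc} is taken from \cite{l}, as is the observation that
the mass of an arc is the right coordinate during a transition.
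Solving a Poisson or a resolvent equation to produce martingales is
the method of \cite{or, lms}. Pairing an equilibrium potential or a
resolvent with an approximately harmonic function for the adjoint
dynamics was used for diffusions by Lee and Seo \cite{ls1, ls2}, and
is related to \cite{ks, kl}. Our contribution is the function
\eqref{phi} and the direct proof of \eqref{01} which it allows.

\section{Notation and results}
\label{sec2}

Fix $L\ge 2$ and $\alpha>1$. We identify $\bb T_L=\bb Z/L\bb Z$ with
$\{0,\dots,L-1\}$ and write $\bb N=\{0,1,\dots\}$. Let $a(0)=1$,
$g(0)=0$, and let $a(n)=n^\alpha$, $g(n)=a(n)/a(n-1)$ for $n\ge 1$.
Set
\begin{equation*}
\Gamma(\alpha) \;=\; \sum_{n\ge 0} \frac 1{a(n)}\;, \qquad
I_\alpha \;=\; \int_0^1 t^\alpha (1-t)^\alpha\, dt\;, \qquad
\theta_N \;=\; N^{1+\alpha}\;.
\end{equation*}
For $\omega\in\bb N^k$, put $|\omega|=\sum_i\omega_i$ and
$a(\omega)=\prod_i a(\omega_i)$. Then
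\begin{equation}
\label{sum}
\sum_{\omega\in\bb N^k} \frac 1{a(\omega)} \;=\; \Gamma(\alpha)^k
\;<\; \infty\;.
\end{equation}
When $k=0$, the only vector is the empty one, for which $|\omega|=0$
and $a(\omega)=1$.

Let $E_N=\{\eta\in\bb N^{\bb T_L}: |\eta|=N\}$, $N\ge 2$, and let
$\mf d_z$ be the configuration made of a single particle at $z$. The
totally asymmetric zero range process is the irreducible Markov chain
$\eta(t)$ on $E_N$ with generator
\begin{equation*}
(\mc LF)(\eta) \;=\; \sum_{z\in\bb T_L} g(\eta_z)\,
\big\{F(\eta-\mf d_z+\mf d_{z+1})-F(\eta)\big\}\;.
\end{equation*}
We write $\mb P_\eta$, $\mb E_\eta$ for its law and expectation when
it starts at $\eta$, and $H_{\ms A}$ for the hitting time of a set
$\ms A$, which is $0$ if $\eta\in\ms A$. Limits are taken as
$N\uparrow\infty$. The letter $C$ stands for finite constants which
depend only on $\alpha$ and $L$.

\smallskip\noindent{\bf Stationary states.} Let
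\begin{equation*}
\mu_N(\eta) \;=\; \frac{N^\alpha}{Z_N}\,\frac 1{a(\eta)}\;, \qquad
Z_N \;=\; \sum_{\eta\in E_N}\frac{N^\alpha}{a(\eta)}\;,
\end{equation*}
and let $\<\cdot,\cdot\>_{\mu_N}$ be the inner product of
$L^2(\mu_N)$. For $F:E_N\to\bb R$ and $\zeta\in E_{N-1}$, put
\begin{equation*}
\nabla_z F(\zeta) \;=\; F(\zeta+\mf d_{z+1})-F(\zeta+\mf d_z)\;,
\quad\text{so that}\quad \sum_{z\in\bb T_L}\nabla_zF(\zeta)\;=\;0\;.
\end{equation*}
Since $g(\zeta_z+1)/a(\zeta+\mf d_z)=1/a(\zeta)$, the substitution
$\eta=\zeta+\mf d_z$ gives
\begin{equation}
\label{cyc}
\<h,\mc LF\>_{\mu_N} \;=\; \frac{N^\alpha}{Z_N}
\sum_{\zeta\in E_{N-1}}\frac 1{a(\zeta)}
\sum_{z\in\bb T_L} h(\zeta+\mf d_z)\,\nabla_zF(\zeta)\;.
\end{equation}
The choice $h=1$ shows that $\mu_N$ is stationary, and the choice
$h=F$ yields the Dirichlet form:
\begin{equation}
\label{dir}
D_N(F) \;:=\; \<F,-\mc LF\>_{\mu_N} \;=\; \frac{N^\alpha}{2Z_N}
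\sum_{\zeta\in E_{N-1}}\frac 1{a(\zeta)}
\sum_{z\in\bb T_L}[\nabla_zF(\zeta)]^2\;.
\end{equation}

\smallskip\noindent{\bf Capacities.} The equilibrium potential and the
capacity \cite{gl} of two disjoint nonempty sets
$\ms A,\ms B\subset E_N$ are
\begin{equation*}
V_{\ms A,\ms B}(\eta) \;=\; \mb P_\eta[H_{\ms A}<H_{\ms B}]\;, \qquad
\Cap_N(\ms A,\ms B) \;=\; D_N(V_{\ms A,\ms B})\;.
\end{equation*}
For a single particle which jumps to the right at rate one, the
equilibrium potential between two sites $x\ne y$ is the indicator of
an arc, and the capacity is $\Cap(x,y)=1/L$.

\smallskip\noindent{\bf Tunneling.} We write $s_N\ll t_N$ if
$s_N/t_N\to0$. Given a sequence $1\ll\ell_N\ll N$, the wells are
\begin{equation*}
\ms E^x_N \;=\; \{\eta\in E_N:\eta_x\ge N-\ell_N\}\;, \quad
x\in\bb T_L\;.
\end{equation*}
We take $N$ so large that $\ell_N<N/2$, which makes them disjoint. Let
$\ms E_N(A)=\bigcup_{x\in A}\ms E^x_N$, $\ms E_N=\ms E_N(\bb T_L)$ and
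$\Delta_N=E_N\setminus\ms E_N$.

\begin{theorem}
\label{mt1}
Let $\alpha>1$ and $1\ll\ell_N\ll N$. For every nonempty
$A\subsetneq\bb T_L$,
\begin{equation*}
\lim_{N\to\infty} N^{1+\alpha}\,
\Cap_N\big(\ms E_N(A),\ms E_N(A^c)\big)
\;=\; \frac 1{\Gamma(\alpha)\,I_\alpha}\,\frac{|A|\,(L-|A|)}{L}\;\cdot
\end{equation*}
\end{theorem}

The last fraction equals $\sum_{x\in A,\,y\notin A}\Cap(x,y)$.

The trace of the process on $\ms E_N$ is
$\eta^{\ms E_N}(t)=\eta(\mc S_t)$, where $\mc S_t$ is the supremum of
the times $s$ such that $\int_0^s\mb 1\{\eta(r)\in\ms E_N\}\,dr\le t$.
Let $\Psi_N:\ms E_N\to\bb T_L$ take the value $x$ on $\ms E^x_N$, so
that $X^N_t=\Psi_N(\eta^{\ms E_N}(t))$ is the position of the
condensate. Finally, let $\bb P_x$ be the law, on the Skorohod space
$D(\bb R_+,\bb T_L)$, of the random walk which starts at $x$ and has
generator
\begin{equation*}
(\mf Lf)(x) \;=\; \frac 1{\Gamma(\alpha)\,I_\alpha}
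\sum_{y\in\bb T_L}\{f(y)-f(x)\}\;.
\end{equation*}

\begin{theorem}
\label{mt2}
Let $\alpha>1$ and $1\ll\ell_N\ll N^\gamma$, with
$\gamma=(1+\alpha)/[1+\alpha(L-1)]$. The following holds for every
$x\in\bb T_L$.
\begin{enumerate}
\item[({\bf M1})] Each point of a well is visited before another well
is reached:
\begin{equation*}
\lim_{N\to\infty}\ \inf_{\eta,\xi\in\ms E^x_N}
\mb P_\eta\big[H_{\{\xi\}}<H_{\ms E_N(\bb T_L\setminus\{x\})}\big]
\;=\;1\;.
\end{equation*}
\item[({\bf M2})] Whatever the starting points $\xi_N\in\ms E^x_N$,
the law of $\{X^N_{t\theta_N}:t\ge0\}$ under $\mb P_{\xi_N}$ converges
weakly to $\bb P_x$.
\item[({\bf M3})] The time spent outside the wells is negligible: for
all $T>0$,
\begin{equation*}
\lim_{N\to\infty}\ \sup_{\eta\in\ms E^x_N}\mb E_\eta\Big[
\int_0^T\mb 1\{\eta(s\theta_N)\in\Delta_N\}\,ds\Big]\;=\;0\;.
\end{equation*}
\end{enumerate}
\end{theorem}

For $\alpha>3$ these are Theorems 2.1 and 2.2 of \cite{l}, with the
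same hypotheses on $\ell_N$. Note that $\gamma\le1$. Until Section
\ref{sec6} we only assume that $1\ll\ell_N\ll N$.

\section{Two estimates on the wells}
\label{sec3}

The first lemma says that the wells carry all the stationary mass.

\begin{lemma}
\label{s01}
We have $Z_N\to L\,\Gamma(\alpha)^{L-1}$, $\mu_N(\Delta_N)\to0$, and
$\mu_N(\ms E^x_N)\to1/L$ for each $x\in\bb T_L$.
\end{lemma}

\begin{proof}
Describe a configuration by a most occupied site, which holds at least
$N/L$ particles, and by the vector $\omega\in\bb N^{L-1}$ of the other
coordinates. By \eqref{sum}, and since $1\ll\ell_N\ll N$,
\begin{gather*}
\sum_{\eta\in\ms E^x_N}\frac{N^\alpha}{a(\eta)} \;=\;
\sum_{|\omega|\le\ell_N}\Big(\frac N{N-|\omega|}\Big)^\alpha
\frac 1{a(\omega)} \;\longrightarrow\; \Gamma(\alpha)^{L-1}\;, \\
\sum_{\eta\in\Delta_N}\frac{N^\alpha}{a(\eta)} \;\le\;
L^{1+\alpha}\sum_{|\omega|>\ell_N}\frac 1{a(\omega)}
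\;\longrightarrow\; 0\;.
\end{gather*}
The three assertions follow.
\end{proof}

The second lemma bounds the oscillation of a function near a fully
condensed configuration. For $F:E_N\to\bb R$, $x\in\bb T_L$ and
$m\ge0$, let
\begin{gather*}
\bar F(x)\;=\;F(N\mf d_x)\;, \qquad
\|F\|_N \;=\; \max|F|\;+\;\{\theta_ND_N(F)\}^{1/2}\;, \\
\varepsilon_N(m)\;=\;\min\big\{1\,,\,
(m^{1+\alpha(L-1)}/\theta_N)^{1/2}\big\}\;.
\end{gather*}

\begin{lemma}
\label{s02}
For all $F:E_N\to\bb R$, $x\in\bb T_L$ and $\eta\in E_N$,
\begin{equation*}
|F(\eta)-\bar F(x)| \;\le\; C\,\varepsilon_N(N-\eta_x)\,\|F\|_N\;.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume that $m=N-\eta_x\ge1$. Take the $m$ particles which are
not at $x$, one after the other, and move each to the right until it
reaches $x$. This path from $\eta$ to $N\mf d_x$ has at most $Lm$
steps. Each step has the form $\zeta+\mf d_z\to\zeta+\mf d_{z+1}$ with
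$a(\zeta)\le N^\alpha m^{\alpha(L-1)}$. No step is repeated, because
the total distance left to travel decreases. By Schwarz inequality and
\eqref{dir},
\begin{equation*}
[F(\eta)-\bar F(x)]^2 \;\le\;
Lm\cdot N^\alpha m^{\alpha(L-1)}\cdot\frac{2Z_N}{N^\alpha}\,D_N(F)
\;\le\; C\,m^{1+\alpha(L-1)}D_N(F)\;.
\end{equation*}
Since also $|F(\eta)-\bar F(x)|\le2\max|F|$, the lemma is proved.
\end{proof}

\section{The test function}
\label{sec4}

For $u=(u_0,\dots,u_{L-1})\in[0,1]^L$, let
\begin{equation}
\label{phi}
\Phi(u) \;=\; \int_0^{u_0}t^\alpha(1-t)^\alpha\,dt
\;+\; \sum_{0<z<y<L}u_0^\alpha\,u_z\,u_y^\alpha\;,
\end{equation}
and for $x\in\bb T_L$, $\eta\in E_N$, let
\begin{equation*}
h^x_N(\eta) \;=\; \frac 1{I_\alpha}\,\Phi\Big(\frac{\eta_x}N,
\frac{\eta_{x+1}}N,\dots,\frac{\eta_{x+L-1}}N\Big)\;.
\end{equation*}
The function $\Phi$ is of class $C^1$. It equals $I_\alpha$ at
$(1,0,\dots,0)$ and $0$ at the other unit coordinate vectors. As
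$\ell_N\ll N$, it follows that
\begin{equation}
\label{hb}
\max_{E_N}|h^x_N|\;\le\;C\;, \qquad
\max_{\ms E_N}\big|h^x_N-\mb 1_{\ms E^x_N}\big|\;\longrightarrow\;0\;.
\end{equation}

\begin{proposition}
\label{s03}
There is a sequence $\delta_N\to0$, depending only on $\alpha$ and
$L$, such that for all $x\in\bb T_L$ and all $F:E_N\to\bb R$,
\begin{equation*}
\Big|\,\theta_N\<h^x_N,\mc LF\>_{\mu_N}-\frac 1L\,(\mf L\bar F)(x)\,\Big|
\;\le\; \delta_N\,\|F\|_N\;.
\end{equation*}
\end{proposition}

We first explain how \eqref{phi} is found; the proof does not depend
on this paragraph. Let $W(s)=\int_0^st^\alpha(1-t)^\alpha dt$. Suppose
that the mass is shared by the sites $0$ and $y$. The time reversed
dynamics carries to $0$ the few particles lying at $1,\dots,y-1$, so
the natural test function near this edge of the simplex is
$W(u_0+\dots+u_{y-1})$. These functions differ from one edge to
another. To first order, however, they equal
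$W(u_0)+u_0^\alpha u_y^\alpha\sum_{0<z<y}u_z$. The first term does not
depend on $y$. Since $\alpha>1$, the second one vanishes, together
with its gradient, on all the other edges. The corrections can
therefore simply be added.

\begin{proof}[Proof of Proposition \ref{s03}]
By rotation invariance we may take $x=0$. For $\zeta\in E_{N-1}$ and
$0\le z<L$, define $R_z(\zeta)$ by
\begin{equation}
\label{rem}
N^{1+2\alpha}\Big\{\Phi\Big(\frac{\zeta+\mf d_z}N\Big)
-\Phi\Big(\frac\zeta N\Big)\Big\}
\;=\; \sum_{y=z+1}^{L-1}a(\zeta_0)\,a(\zeta_y)\;+\;R_z(\zeta)\;.
\end{equation}
Apply \eqref{cyc} with $h=h^0_N$. Because $\sum_z\nabla_zF(\zeta)=0$,
we may subtract $\Phi(\zeta/N)/I_\alpha$ from $h(\zeta+\mf d_z)$.
Using \eqref{rem} and the identity
$\sum_{0\le z<y}\nabla_zF(\zeta)=F(\zeta+\mf d_y)-F(\zeta+\mf d_0)$,
we get
\begin{equation}
\label{dec}
Z_NI_\alpha\,\theta_N\<h^0_N,\mc LF\>_{\mu_N}
\;=\; \sum_{y=1}^{L-1}T_y
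\;+\; \sum_{\zeta,z}\frac{R_z(\zeta)\,\nabla_zF(\zeta)}{a(\zeta)}\;,
\end{equation}
where
\begin{equation*}
T_y \;=\; \sum_{\zeta\in E_{N-1}}\frac{a(\zeta_0)\,a(\zeta_y)}{a(\zeta)}
\,\big\{F(\zeta+\mf d_y)-F(\zeta+\mf d_0)\big\}\;.
\end{equation*}
By Schwarz inequality, \eqref{dir} and Lemma \ref{s04} below, the
absolute value of the last sum in \eqref{dec} is at most
\begin{equation*}
\Big\{\frac 1{N^{1+2\alpha}}\sum_{\zeta,z}
\frac{R_z(\zeta)^2}{a(\zeta)}\Big\}^{1/2}
\big\{2Z_N\,\theta_ND_N(F)\big\}^{1/2} \;\le\; o(1)\,\|F\|_N\;,
\end{equation*}
with a factor $o(1)$ which does not depend on $F$.

To compute $T_y$, write a configuration as $(i,j,\omega)$, where $i$,
$j$ are the coordinates at $0$, $y$, and $\omega\in\bb N^{L-2}$ lists
the others. The weight in $T_y$ is $1/a(\omega)$. For fixed $\omega$,
the sum of $F(i,j+1,\omega)-F(i+1,j,\omega)$ over $i+j=N-1-|\omega|$
is telescopic, so that
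\begin{equation*}
T_y \;=\; \sum_{|\omega|<N}\frac 1{a(\omega)}\,
\big\{F(0,N-|\omega|,\omega)-F(N-|\omega|,0,\omega)\big\}\;.
\end{equation*}
By Lemma \ref{s02} and \eqref{sum}, and since $\varepsilon_N(m)=1$ for
$m\ge N$,
\begin{equation*}
\big|\,T_y-\Gamma(\alpha)^{L-2}\{\bar F(y)-\bar F(0)\}\,\big|
\;\le\; C\,\|F\|_N\sum_{\omega\in\bb N^{L-2}}
\frac{\varepsilon_N(|\omega|)}{a(\omega)}\;\cdot
\end{equation*}
This series tends to $0$ by dominated convergence. Divide \eqref{dec}
by $Z_NI_\alpha$ and use that $Z_N\to L\,\Gamma(\alpha)^{L-1}$ to
obtain the proposition.
\end{proof}

Only the bound on the remainder is still to be proved.

\begin{lemma}
\label{s04}
For $0\le z<L$, we have
$\sum_{\zeta\in E_{N-1}}R_z(\zeta)^2/a(\zeta)=o(N^{1+2\alpha})$.
\end{lemma}

\begin{proof}
Let $\Sigma=\{u\in[0,1]^L:\sum_yu_y\le1\}$. Let $K$ be the set of
points of $\Sigma$ which have at most two nonzero coordinates and
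satisfy $\sum_yu_y=1$. Differentiating \eqref{phi} gives
\begin{equation*}
\partial_z\Phi(u) \;=\; \sum_{y=z+1}^{L-1}u_0^\alpha\,u_y^\alpha
\;+\; r_z(u)\;,
\end{equation*}
where
\begin{align*}
r_0(u) \;&=\; u_0^\alpha\Big\{(1-u_0)^\alpha-\sum_{y>0}u_y^\alpha\Big\}
\;+\; \alpha\sum_{0<k<y<L}u_0^{\alpha-1}\,u_k\,u_y^\alpha\;, \\
r_z(u) \;&=\; \alpha\sum_{0<k<z}u_0^\alpha\,u_k\,u_z^{\alpha-1}\;,
\qquad z\ge1\;.
\end{align*}
We read two facts from these formulas.

\smallskip
(a) \emph{The continuous function $r_z$ vanishes on $K$.} Indeed, a
monomial in three distinct variables with positive exponents vanishes
on $K$. Moreover, if $u\in K$ and $u_0>0$, the expression in braces is
zero.

\smallskip
(b) \emph{For every site $v$ and every $u\in\Sigma$,
$|\partial_z\Phi(u)|\le C(1-u_v)^\alpha$.} Indeed, all coordinates
other than $u_v$ are at most $1-u_v$. In particular,
$u_0(1-u_0)\le1-u_v$. The other terms are monomials with exponents
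$(\alpha,\alpha)$ or $(\alpha,1,\alpha-1)$, and they have degree at
least $\alpha$ in the variables other than $u_v$.

\smallskip
Fix $\zeta\in E_{N-1}$. Choose sites $v\ne w$ such that
$\zeta_v\ge\zeta_w$ are its two largest coordinates, and let
$\omega\in\bb N^{L-2}$ list the others. By the mean value theorem, the
left hand side of \eqref{rem} equals $N^{2\alpha}\partial_z\Phi(u)$ at
a point $u=(\zeta+s\mf d_z)/N\in\Sigma$, with $0<s<1$. We bound
$R_z(\zeta)$ in two ways.

First, $N(1-u_v)\le N-\zeta_v\le1+(L-1)\zeta_w$ and
$\zeta_v\ge(N-1)/L$. Hence, by (b),
$N^{2\alpha}|\partial_z\Phi(u)|\le Ca(\zeta_v)a(\zeta_w)$. Each
product $a(\zeta_0)a(\zeta_y)$, $y\ne0$, is at most
$a(\zeta_v)a(\zeta_w)$, because $a$ is non-decreasing. Therefore,
\begin{equation}
\label{r1}
\frac{|R_z(\zeta)|}{a(\zeta)} \;\le\; \frac C{a(\omega)}\;\cdot
\end{equation}

Second, $|N^{-\alpha}a(\zeta_y)-u_y^\alpha|\le C/N$ for all $y$, so
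that $|N^{-2\alpha}R_z(\zeta)-r_z(u)|\le C/N$. The point of $K$ with
coordinates $1-\zeta_w/N$ at $v$ and $\zeta_w/N$ at $w$ lies within
$\ell^1$-distance $2(|\omega|+1)/N$ of $u$. Let $\varpi$ be the
modulus of continuity of $r_z$ on the compact set $\Sigma$ for this
distance. By (a),
\begin{equation}
\label{r2}
\frac{|R_z(\zeta)|}{N^{2\alpha}} \;\le\; \kappa_N(\omega)
\;:=\; \varpi\Big(\frac{2(|\omega|+1)}N\Big)+\frac CN\;\cdot
\end{equation}

Since $\zeta$ is determined by $v$, $w$, $\zeta_w$ and $\omega$, each
$\omega$ comes from at most $L^2N$ configurations. Multiplying
\eqref{r1} by \eqref{r2} and summing, we find that
\begin{equation*}
\frac 1{N^{1+2\alpha}}\sum_{\zeta\in E_{N-1}}
\frac{R_z(\zeta)^2}{a(\zeta)}
\;\le\; C\sum_{\omega\in\bb N^{L-2}}\frac{\kappa_N(\omega)}{a(\omega)}
\;\cdot
\end{equation*}
The functions $\kappa_N$ are uniformly bounded and tend to $0$
pointwise. By \eqref{sum} and dominated convergence, the right hand
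side tends to $0$.
\end{proof}

\section{Proof of Theorem \ref{mt1}}
\label{sec5}

We allow an arbitrary subset of $\ms E_N(A)$ in the next statement,
because this will also give ({\bf M1}).

\begin{lemma}
\label{s05}
Fix a nonempty set $A\subsetneq\bb T_L$ and nonempty sets
$\ms A_N\subset\ms E_N(A)$. Let $\ms B_N=\ms E_N(A^c)$ and
$V_N=V_{\ms A_N,\ms B_N}$. Then
\begin{equation*}
\theta_N\,\Cap_N(\ms A_N,\ms B_N) \;=\;
-\frac 1L\sum_{x\in A}(\mf L\bar V_N)(x)\;+\;o(1)\;.
\end{equation*}
In particular, the sequence $\|V_N\|_N$ is bounded.
\end{lemma}

\begin{proof}
The function $V_N$ takes values in $[0,1]$, equals $1$ on $\ms A_N$
and equals $0$ on $\ms B_N$. Thus $\mc LV_N\le0$ on $\ms A_N$ and
$\mc LV_N\ge0$ on $\ms B_N$, while $\mc LV_N=0$ elsewhere by the
Markov property. As $\mc LV_N$ has mean zero,
\begin{equation*}
D_N(V_N) \;=\; \sum_{\eta\in\ms A_N}\mu_N(\eta)\,|\mc LV_N(\eta)|
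\;=\; \sum_{\eta\in\ms B_N}\mu_N(\eta)\,|\mc LV_N(\eta)|\;.
\end{equation*}
Let $h=\sum_{x\in A}h^x_N$. By \eqref{hb}, $h-V_N\to0$ uniformly on
$\ms A_N\cup\ms B_N$, whence
$\<h-V_N,\mc LV_N\>_{\mu_N}=o(1)D_N(V_N)$. Put
$c_N=\theta_ND_N(V_N)$, and note that $\|V_N\|_N\le2+c_N$. By
Proposition \ref{s03},
\begin{equation*}
[1+o(1)]\,c_N \;=\; -\theta_N\<h,\mc LV_N\>_{\mu_N}
\;=\; -\frac 1L\sum_{x\in A}(\mf L\bar V_N)(x)\;+\;o(1)\,(2+c_N)\;.
\end{equation*}
The sum over $x$ is bounded, since $0\le\bar V_N\le1$. Hence $c_N$ is
bounded, and the lemma follows.
\end{proof}

If $\ms A_N=\ms E_N(A)$, then $\bar V_N=\mb 1_A$, and
$-(\mf L\mb 1_A)(x)=(L-|A|)/[\Gamma(\alpha)I_\alpha]$ for every
$x\in A$. This proves Theorem \ref{mt1}. \qed

\section{Proof of Theorem \ref{mt2}}
\label{sec6}

The hypothesis $\ell_N\ll N^\gamma$ means exactly that
$\varepsilon_N(\ell_N)\to0$. By Lemma \ref{s02}, every sequence of
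functions $F_N$ for which $\|F_N\|_N$ is bounded then satisfies
\begin{equation}
\label{flat}
\max_{\eta\in\ms E^x_N}|F_N(\eta)-\bar F_N(x)|\;\longrightarrow\;0\;,
\quad x\in\bb T_L\;.
\end{equation}
Properties ({\bf M2}) and ({\bf M3}) come from the two cases of the
following lemma.

\begin{lemma}
\label{s06}
Let $\rho_N$ be either the constant $1$ or the indicator of $\ms E_N$.
Fix $f:\bb T_L\to\bb R$, and let
$G_N=\sum_x(f-\mf Lf)(x)\,\mb 1_{\ms E^x_N}$. The equation
\begin{equation}
\label{res}
\rho_NF-\theta_N\,\mc LF \;=\; G_N
\end{equation}
has a unique solution $F_N:E_N\to\bb R$, and
$\max_{\ms E_N}|F_N-f\circ\Psi_N|\to0$.
\end{lemma}

\begin{proof}
Let $F$ be a solution. If $F$ attains its maximum at a configuration
where $\rho_N=0$, then $\mc LF=0$ there, so the maximum is also
attained after any jump. By irreducibility, it is attained at some
$\eta$ with $\rho_N(\eta)=1$, and there $F(\eta)\le G_N(\eta)$. The
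same applies to $-F$, so $\max|F|\le\max|G_N|$. The case $f=0$ shows
that the operator $\rho_N-\theta_N\mc L$ is injective, hence
invertible. Multiplying \eqref{res} by $F_N$ and integrating gives
$\theta_ND_N(F_N)\le\<F_N,G_N\>_{\mu_N}\le\max|G_N|^2$. Thus
$\|F_N\|_N$ is bounded, and \eqref{flat} holds.

Now take the inner product of \eqref{res} with $h^x_N$. Proposition
\ref{s03} evaluates the term containing $\mc L$, while \eqref{hb},
\eqref{flat} and Lemma \ref{s01} evaluate the other two:
\begin{equation*}
\frac 1L\,\bar F_N(x)-\frac 1L\,(\mf L\bar F_N)(x)
\;=\; \frac 1L\,(f-\mf Lf)(x)\;+\;o(1)\;, \quad x\in\bb T_L\;.
\end{equation*}
Since the matrix $1-\mf L$ is invertible, $\bar F_N\to f$. In view of
\eqref{flat}, this is the assertion.
\end{proof}

\begin{proof}[Proof of {\rm ({\bf M1})}]
Let $\eta_N$, $\xi_N\in\ms E^x_N$ attain the infimum. Apply Lemma
\ref{s05} with $A=\{x\}$ and $\ms A_N=\{\xi_N\}$. The infimum equals
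$V_N(\eta_N)$, and $\|V_N\|_N$ is bounded. By \eqref{flat},
$V_N(\eta_N)=V_N(\xi_N)+o(1)=1+o(1)$.
\end{proof}

\begin{proof}[Proof of {\rm ({\bf M2})}]
Fix $f:\bb T_L\to\bb R$, and let $F_N$ be given by Lemma \ref{s06}
with $\rho_N=\mb 1_{\ms E_N}$. Then $\mc LF_N=0$ on $\Delta_N$, so
that $F_N(\xi)=\mb E_\xi[F_N(\eta(H_{\ms E_N}))]$ for all
$\xi\in E_N$. By the strong Markov property, the trace process is a
Markov chain which, at rate $g(\eta_z)$, replaces $\eta$ by the first
point of $\ms E_N$ visited by the zero range process started from
$\eta-\mf d_z+\mf d_{z+1}$ (cf.\ \cite[Section 6.1]{bl2}). Its
generator therefore maps the restriction of $F_N$ to $\ms E_N$ to the
restriction of $\mc LF_N$, and
\begin{equation*}
M^N_t \;=\; F_N(\eta^{\ms E_N}(t\theta_N))
-\int_0^t\theta_N\,(\mc LF_N)(\eta^{\ms E_N}(s\theta_N))\,ds
\end{equation*}
is a martingale. On $\ms E_N$, equation \eqref{res} reads
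$\theta_N\mc LF_N-(\mf Lf)\circ\Psi_N=F_N-f\circ\Psi_N$. Hence, with
$Y^N_t=X^N_{t\theta_N}$,
\begin{equation}
\label{mart}
\Big|\,f(Y^N_t)-\int_0^t(\mf Lf)(Y^N_s)\,ds-M^N_t\,\Big|
\;\le\; (1+t)\,\max_{\ms E_N}|F_N-f\circ\Psi_N|\;.
\end{equation}
The right hand side is deterministic and tends to $0$.

By Aldous' criterion \cite[Theorem 16.10]{b}, processes $Y^N$ with
values in a fixed finite set are tight provided that
$\mb P_{\xi_N}[Y^N_{\tau_N+s_N}\ne Y^N_{\tau_N}]\to0$ for all
uniformly bounded stopping times $\tau_N$ and all positive numbers
$s_N\to0$. Take $f=\mb 1_{\{y\}}$. By \eqref{mart} and optional
stopping,
\begin{equation*}
\begin{split}
&\mb P_{\xi_N}\big[Y^N_{\tau_N}=y\,,\,Y^N_{\tau_N+s_N}\ne y\big] \\
&\quad=\; \mb E_{\xi_N}\Big[\mb 1\{Y^N_{\tau_N}=y\}\,
\big\{f(Y^N_{\tau_N})-f(Y^N_{\tau_N+s_N})\big\}\Big]
\;\le\; C\,s_N+o(1)\;.
\end{split}
\end{equation*}
Summing over $y$ proves tightness.

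Let $Y$ be a limit in law along a subsequence. Clearly $Y_0=x$. By
\eqref{mart}, for all $f:\bb T_L\to\bb R$ and
$\varphi:\bb T_L^k\to\bb R$,
\begin{equation*}
E\Big[\varphi(Y_{s_1},\dots,Y_{s_k})\Big\{f(Y_t)-f(Y_s)
-\int_s^t(\mf Lf)(Y_r)\,dr\Big\}\Big]\;=\;0
\end{equation*}
whenever $s_1\le\dots\le s_k\le s<t$ avoid the countably many fixed
discontinuity times of $Y$. By right continuity, this identity extends
to all such ordered times. So $Y$ solves the martingale problem for
$\mf L$ started at $x$. On a finite set, this problem has $\bb P_x$ as
its only solution \cite[Theorem 4.4.1]{ek}.
\end{proof}

\begin{proof}[Proof of {\rm ({\bf M3})}]
Apply Lemma \ref{s06} with $\rho_N=1$ and $f=1$. Then
$G_N=\mb 1_{\ms E_N}$, and the solution of \eqref{res} is the
resolvent
\begin{equation*}
F_N(\eta) \;=\; \mb E_\eta\Big[\int_0^\infty e^{-s}\,
\mb 1\{\eta(s\theta_N)\in\ms E_N\}\,ds\Big]\;.
\end{equation*}
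The expectation in ({\bf M3}) is thus at most $e^T\{1-F_N(\eta)\}$,
which tends to $0$ uniformly over $\eta\in\ms E_N$.
\end{proof}

\end{document}
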